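# Optimal Convergence Rates for Online Multi-buyer Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how fast a seller can learn Myerson's auctions online. In each of $T$ rounds, $n$ new buyers with $b$-bit values in $[0,1]$ compete for an item. On worst-case sequences we obtain regret $\tilde O(n\sqrt{bT})$ against the best Myerson-type auction, and we prove a matching lower bound. The same algorithm has regret $\tilde O(\sqrt{nmbT})$ when the values are independent given one of $m$ hidden states. It yields the optimal sample complexity for every $m$, from independent values to arbitrary correlation. Regret of order $\sqrt T$ extends to matroids and two-sided markets. Among downward-closed environments, Myerson-type auctions can be learned from correlated values if and only if the environment is a matroid.

**Keywords:** online learning, auction theory, sample complexity, correlated values, matroids

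## 1 Introduction

A seller auctions one item in each period to a fresh group of $n$ buyers. She commits to a truthful auction, collects its revenue, and sees the bids. She would like to earn almost as much as the best *Myerson-type* auction in hindsight. Such an auction converts each bid into a score, using a separate increasing function for each buyer, and serves the highest non-negative score. This class contains the optimal auction for every profile of independent value distributions (Myerson, 1981).

Bubeck, Devanur, Huang and Niazadeh (2017) studied this problem for values in $[1,h]$. They proposed to compare the *convergence rate*, the number of periods needed to earn a $1-\epsilon$ fraction of the benchmark, with the offline sample complexity. For one buyer they showed that the two agree up to logarithms. For $n$ buyers they gave the rate $\tilde O(nh/\epsilon^3)$. The sample complexity for independent values was later found to be $\tilde\Theta(nh/\epsilon^2)$ (Guo, Huang and Zhang, 2019), by an argument that depends on independence.

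> **Question:** *can optimal auctions be learned at the rate $1/\epsilon^2$ without independence, and what does the lack of independence cost?*

The benchmark needs some care. The proof of Bubeck et al. first rounds values down to powers of $1+\epsilon$. This loses little when values are independent (Devanur, Huang and Psomas, 2016), but on worst-case sequences it weakens the benchmark. Theorem 12 shows that no algorithm competes with all Myerson-type auctions on arbitrary real values. We therefore read their multi-buyer bounds as guarantees against rounded auctions.

We compete with the full class, and the precision of the values becomes a parameter. Values have *$b$ bits* if they lie in a known set of size at most $2^b$. Treating each auction as a separate expert gives a rate proportional to $2^b$. The correct dependence turns out to be linear in $b$.

Throughout, $\tilde O$ hides factors polylogarithmic in the parameters, including $h$.

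### 1.1 Learning auctions at many scales

> **Main result (informal):** *for $b$-bit values in $[0,1]$, one algorithm has regret $\tilde O(n\sqrt{bT})$ on every sequence, which is optimal. Without knowing $m$, it also has regret $\tilde O(\sqrt{nmbT})$ when the values are independent given one of $m$ hidden states.*

The difficulty is that revenue is discontinuous in the scores. An arbitrarily small change can replace a winner who pays a lot by one who pays little.

We coarsen the scores to $J$ levels and break the resulting ties in favor of welfare. Revenue equals welfare minus the buyers' utility. The coarse auction has at least the original welfare, and it raises a winner's utility by at most the length of the interval of bids on which he is tied. So coarsening can increase revenue a lot, but can decrease it only a little. This one-sided comparison lets us learn at all the scales $J=2,4,8,\dots$ simultaneously.

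Independence matters in only one place. Up to logarithms, the tied intervals can be made of length $n/J$ on every profile, and of expected length $1/J$ when values are independent.

### 1.2 Convergence rates and sample complexity

> **Second contribution:** *the dependence on $\epsilon$ is $1/\epsilon^2$ with or without independence. Arbitrary correlation costs a factor of $n$, and worst-case arrivals cost a further factor of $b$.*

| Setting | Earlier upper bound | This paper: upper and lower bound |
|---|---|---|
| Worst-case sequence | $nh/\epsilon^3$, rounded benchmark | $n^2bh/\epsilon^2$ |
| Worst-case sequence, $\delta$-guarded benchmark | $n/(\epsilon^3\delta)$, rounded benchmark | $n^2b/(\epsilon^2\delta)$ |
| Samples, arbitrary correlation | $nh/\epsilon^3$, rounded benchmark | $n^2h/\epsilon^2$ |
| Samples, mixture of $m$ product distributions | $nh/\epsilon^2$ for $m=1$ | $n\min\{m,n\}h/\epsilon^2$ |

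*Table 1: Rounds or samples needed for a $1-\epsilon$ approximation with one item, omitting logarithmic factors. The earlier bounds are from Bubeck et al. (2017) and, in the last row, Guo et al. (2019), who also give the lower bound for $m\le2$. The lower bounds in the first two rows assume $b\ge2\log_2(2n)$. The $\delta$-guarded benchmark is defined in Section 4.1.*

### 1.3 Beyond a single item

> **Third contribution:** *regret of order $\sqrt T$ is achievable in every matroid environment and in two-sided markets. In every downward-closed environment that is not a matroid, regret is linear even for i.i.d. rounds.*

With independent values, all downward-closed environments are learnable (Gonczarowski and Nisan, 2017). The matroid boundary appears only under correlation.

### 1.4 Other related work

The sample complexity of multi-buyer auctions was studied by Cole and Roughgarden (2014). Our coarse auctions are a form of the level auctions of Morgenstern and Roughgarden (2015), whose approximation guarantee assumes independent values. Guo et al. (2019, 2021) and Chen et al. (2022) obtain $1/\epsilon^2$ bounds through revenue monotonicity for product distributions. Dudík et al. (2017) give oracle-efficient online algorithms for discretized level auctions.

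Durvasula, Haghtalab and Zampetakis (2023) show that certain nonparametric classes of auctions are learnable against smooth adversaries but not against worst-case ones. Aggarwal et al. (2024) find a similar separation for selling a joint advertisement to two buyers. Di Gregorio et al. (2025) prove $\tilde O(\sqrt T)$ regret for profit in bilateral trade with i.i.d., possibly correlated, values. That bound is the two-agent case of Theorem 11.

Chaining of experts goes back to Cesa-Bianchi and Lugosi (1999), and Cesa-Bianchi et al. (2017) apply it to reserve prices. The idea that a one-sided comparison suffices for chaining is due to Han et al. (2020), who use it for bidding in first-price auctions. Section 2 is a data-dependent formulation of their idea. The new ingredients are the hierarchy of auctions, the bounds on its ties, and the lower bounds.

**Organization.** Section 2 gives the learning algorithm. Section 3 builds the hierarchy of auctions and proves the regret bounds. Section 4 derives convergence rates, sample complexity bounds and results for other markets. Section 5 proves the lower bounds.

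## 2 Full Information Learning with a Hierarchy of Experts

### 2.1 The framework

A *hierarchy* is a finite rooted directed acyclic graph whose nodes are experts. In round $t$ the learner picks an expert and then sees all rewards $g_u(t)\in[0,R]$. Let $G_u=\sum_t g_u(t)$, and let $G_{\rm ALG}$ be the learner's total reward. Define

$$S_u=\sum_{t}\Big(\max_{u'}g_{u'}(t)-g_u(t)\Big),\qquad H_u=\ln(1+\text{number of children of }u),$$

where the maximum is over $u$ and its descendants. We call $S_u$ the *slack* of $u$. Descendants that do much worse than $u$ do not contribute to it.

### 2.2 The regret bound

**Theorem 1.** *There is an algorithm such that, for every path $u_0,\dots,u_\ell$ starting at the root,*

$$G_{u_\ell}-\mathbb E[G_{\rm ALG}]\le O\Big(\sum_{j=0}^{\ell}\big(\sqrt{RS_{u_j}H_{u_j}}+RH_{u_j}\big)\Big).$$

We use the following guarantee for AdaHedge (de Rooij et al., 2014, Theorem 8). With $N$ options and rewards in $[0,R]$, it deterministically chooses distributions whose expected regret is $O(\sqrt{R\Gamma\ln N}+R\ln N)$, where

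$$\Gamma=\sum_t\max_j g_j(t)-\max_j\sum_t g_j(t).$$

### 2.3 The algorithm and proof of Theorem 1

> **Algorithm 1.** Each node $u$ runs a copy of AdaHedge whose options are "stop" and the children of $u$. In round $t$:
>
> 1. Walk down from the root, sampling an option at each node. Play the node at which "stop" is drawn.
> 2. Observe the rewards. For every node $u$, compute the expected reward $\hat g_u(t)$ of a walk started at $u$.
> 3. Update the copy at each $u$ with reward $g_u(t)$ for "stop" and $\hat g_{u'}(t)$ for each child $u'$.

**Proof of Theorem 1.** Let $\hat G_u=\sum_t\hat g_u(t)$. The reward of every option at $u$ is a convex combination of rewards of $u$ and its descendants, and "stop" earns $G_u$ in total. Hence $\Gamma\le S_u$ at node $u$, and

$$\hat G_u\ge\max\Big\{G_u,\max_{u'\text{ child of }u}\hat G_{u'}\Big\}-O\big(\sqrt{RS_uH_u}+RH_u\big).$$

Apply this along the path, and note that $\mathbb E[G_{\rm ALG}]=\hat G_{u_0}$. ∎

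## 3 Online Multi-buyer Auctions

### 3.1 The setup

An *environment* is a family $\mathcal F\subseteq\{0,1\}^n$ of feasible sets of winners. Let $k\ge1$ be the size of its largest set. For one item, $\mathcal F$ consists of the sets of size at most one.

An *auction* $A$ is a measurable rule $x:[1,h]^n\to\mathcal F$ in which each $x_i$ is non-decreasing in $v_i$. Winners pay their threshold bids, so the auction is truthful. Its reward is

$$g_A(v)=\langle v,x(v)\rangle+f(x(v))-\sum_i\int_1^{v_i}x_i(z,v_{-i})\,dz. \tag{1}$$

Here $f:\mathcal F\to[0,2k]$ is a known function. We take $f=0$, so that $g_A$ is the revenue, except in Section 4.3. All results of this section hold for any $f$. Rewards lie in $[0,R]$ with $R=3kh$.

For $w\in\mathbb R^n$, let $\mathcal F(w)=\arg\max_{x\in\mathcal F}\langle w,x\rangle$.

**Definition 2.** An auction is *Myerson-type* if there are strictly increasing scores $\phi_i:[1,h]\to\mathbb R$ such that $x(v)\in\mathcal F(\phi_1(v_1),\dots,\phi_n(v_n))$ for all $v$.

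*Remark.* This includes single-item auctions with ironed virtual values and ties broken by a fixed priority. Order the pairs $(i,z)$ with non-negative virtual value by virtual value, then priority, then $z$. Give each pair the score $1$ plus the total Lebesgue measure of the pairs before it. Give every other pair the score $z-2h$.

An environment is *pairwise* if adjacent vertices of $\operatorname{conv}(\mathcal F)$ differ in at most two coordinates. The independent sets of a matroid form a pairwise environment, and so do its bases (Schrijver, 2003, Chapter 40). Complementing some coordinates preserves the property. We assume in this section that $\mathcal F$ is pairwise.

The value sequence $v(1),\dots,v(T)$ may be fixed or random, and is independent of the algorithm's coins. We write $G_M=\sum_tg_M(v(t))$ and $\mathrm{regret}_M=G_M-G_{\rm ALG}$.

The algorithm is given $T$ and a finite *grid* $V\subseteq[1,h]$ of at most $K$ points. The grid contains $1$ and $h$, and consecutive points are at most $1/T$ apart. A *gap* is an open interval between consecutive grid points. Let $Q$ be the largest number of rounds in which one buyer's value falls in one gap. Finally, put

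$$\mathrm{SW}(v)=\max_{x\in\mathcal F}\langle v,x\rangle,\qquad W=\mathbb E\sum_t\mathrm{SW}(v(t)),\qquad B=nkh\big(\log(2K)+\mathbb E[Q]\big).$$

For $b$-bit values we put all possible values in the grid. Then $Q=0$ and $B=O(nkh(b+\log(2hT)))$.

### 3.2 Regret bounds

The next two theorems concern the same algorithm.

**Theorem 3 (Main result).** *In every pairwise environment, for every value sequence and every Myerson-type auction $M$,*

$$\mathbb E[\mathrm{regret}_M]\le O\Big(\sqrt{n\log(2h)\,BW}\,\log(2T)+B\Big).$$

A random sequence has *$m$ hidden states* if there are $m$ product distributions such that the law of every $v(t)$ is a mixture of them. The mixing weights may vary with $t$, and the rounds may depend on each other arbitrarily.

**Theorem 4.** *For one item and a sequence with $m$ hidden states, every fixed Myerson-type auction $M$ satisfies*

$$\mathbb E[\mathrm{regret}_M]\le O\Big(\sqrt{mBW}\,\log^2(2nhT)+B\Big).$$

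Section 3.3 defines the experts, and Section 3.4 bounds the regret in terms of their ties. Sections 3.5 and 3.6 bound the ties.

### 3.3 Ladder auctions

A *ladder of height $J$* is a tuple $\sigma$ of non-decreasing functions $\sigma_i:[1,h]\to\{-J,\dots,J\}$. Write $\sigma(v)=(\sigma_i(v_i))_i$. An auction *respects* $\sigma$ if $x(v)\in\mathcal F(\sigma(v))$ for all $v$.

The *ladder auction* $A_\sigma$ picks the set in $\mathcal F(\sigma(v))$ that maximizes $\langle v,x\rangle+f(x)$, with remaining ties broken in a fixed order. In other words, it maximizes $(\langle\sigma(v),x\rangle,\ \langle v,x\rangle+f(x))$ lexicographically. Raising $v_i$ strictly improves this objective for sets containing $i$ and leaves it unchanged for the others. So the rule is monotone, and $A_\sigma$ is an auction.

For a profile $v$, define buyer $i$'s *critical level*

$$\lambda_i=\max_{x\in\mathcal F:\,x_i=0}\sum_{j\ne i}\sigma_j(v_j)x_j-\max_{x\in\mathcal F:\,x_i=1}\sum_{j\ne i}\sigma_j(v_j)x_j,$$

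where an empty maximum is $-\infty$. In any auction respecting $\sigma$, a bid $z$ of buyer $i$ wins if $\sigma_i(z)>\lambda_i$ and loses if $\sigma_i(z)<\lambda_i$. Define his *tied interval* and the *tie length* of the profile by

$$I_i^\sigma(v)=\{z\in[1,v_i]:\sigma_i(z)=\lambda_i\},\qquad \tau_\sigma(v)=\max_{x\in\mathcal F}\sum_ix_i\,|I_i^\sigma(v)|,$$

where $|I|$ denotes length. Note that $\tau_\sigma\le\mathrm{SW}$.

Let $\lfloor z\rfloor$ be the largest grid point not exceeding $z$. The *rounding* of $\sigma$ is the ladder $\tilde\sigma_i(z)=\sigma_i(\lfloor z\rfloor)$. We call $\sigma$ a *grid ladder* if $\tilde\sigma=\sigma$.

**Lemma 5.** *Let $v$ be a profile with $\tilde\sigma(v)=\sigma(v)$. Then:*

1. *every auction $A$ respecting $\sigma$ has $g_A(v)\le g_{A_{\tilde\sigma}}(v)+\tau_\sigma(v)$;*
2. *$\tau_{\tilde\sigma}(v)\le\tau_\sigma(v)+k/T$.*

**Proof.** The two ladders have the same critical levels at $v$. Let $x$ and $\tilde x$ be the allocation rules of $A$ and $A_{\tilde\sigma}$.

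Both $x(v)$ and $\tilde x(v)$ lie in $\mathcal F(\sigma(v))$. So the sum of the first two terms of (1) is at least as large for $A_{\tilde\sigma}$, and

$$g_A(v)-g_{A_{\tilde\sigma}}(v)\le\sum_i\int_1^{v_i}\big(\tilde x_i(z,v_{-i})-x_i(z,v_{-i})\big)\,dz.$$

Suppose the integrand for buyer $i$ is positive at $z$. Then $\tilde x_i(v)=1$ by monotonicity. Also

$$\tilde\sigma_i(z)\ge\lambda_i\ge\sigma_i(z)\ge\tilde\sigma_i(z),$$

so $z\in I_i^\sigma(v)$. The sum is therefore at most $\sum_i\tilde x_i(v)|I_i^\sigma(v)|\le\tau_\sigma(v)$.

For the second claim, $z\in I_i^{\tilde\sigma}(v)$ implies $\lfloor z\rfloor\in I_i^\sigma(v)$. Since $I_i^\sigma(v)$ is an interval, $|I_i^{\tilde\sigma}(v)|\le|I_i^\sigma(v)|+1/T$. ∎

The pairwise assumption enters only through the next lemma.

**Lemma 6.** *If $a$ is odd and non-decreasing, then $\mathcal F(w)\subseteq\mathcal F(a(w_1),\dots,a(w_n))$.*

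**Proof.** A vertex of a polytope maximizes a linear function if and only if no adjacent vertex is better. In a pairwise environment each such condition reads $\pm w_i\le0$ or $\pm w_i\le\pm w_j$. Applying $a$ preserves these inequalities. ∎

For a finite set of *cuts* $C\subset(0,\infty)$, define

$$a_C(r)=\operatorname{sign}(r)\big(1+\#\{c\in C:c<|r|\}+\#\{c\in C:c\le|r|\}\big).$$

This function is odd and non-decreasing. Its level sets are the points $0$ and $\pm c$ for $c\in C$, and the open intervals that remain.

Fix a Myerson-type auction $M$ with scores $\phi$. Then $a_C\circ\phi$ is a ladder of height $2|C|+1$, and $M$ respects it by Lemma 6. We write $\tau_C$ for its tie length.

If $C\subseteq C'$, then $a_C$ is an odd non-decreasing function of $a_{C'}$. Lemma 6 then gives, for all $v$,

$$\mathcal F(a_{C'}\circ\phi(v))\subseteq\mathcal F(a_C\circ\phi(v))\qquad\text{and hence}\qquad\tau_{C'}(v)\le\tau_C(v). \tag{2}$$

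The second statement follows because a bid of buyer $i$ is tied exactly when there are optimal sets both with and without him.

### 3.4 Auctions as a hierarchy of experts

Let $L=\lceil\log_2T\rceil$. The hierarchy has layers $0,\dots,L$.

- Layer $0$ contains only the zero ladder.
- Layer $\ell\ge1$ contains a copy of every grid ladder of height $2^{\ell+2}$.
- A ladder $\sigma'$ in layer $\ell+1$ is a child of $\sigma$ in layer $\ell$ if $\mathcal F(\sigma'(v))\subseteq\mathcal F(\sigma(v))$ for all $v$.

The expert at node $\sigma$ is $A_\sigma$, and we run Algorithm 1.

A grid ladder of height $J$ is described by $2nJ$ thresholds, each with at most $K+1$ choices. So every node $\sigma$ in layer $\ell$ satisfies

$$RH_\sigma=O(2^\ell B). \tag{3}$$

**Proposition 7.** *Let $M$ be Myerson-type and let $\kappa\ge1$. Suppose that for every integer $1\le J\le2T$ there is a set $C$ of at most $J$ cuts with $\mathbb E\sum_t\tau_C(v(t))\le\kappa W/J$. Then*

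$$\mathbb E[\mathrm{regret}_M]\le O\big(\sqrt{\kappa BW}\log(2T)+B\big).$$

**Proof.** For $1\le\ell\le L$, let $C_\ell$ be the union of the given sets for $J=2,4,\dots,2^\ell$. Let $\sigma^\ell=a_{C_\ell}\circ\phi$, which has height at most $2^{\ell+2}$, and let $\sigma^0=0$.

By (2), applied at rounded profiles, $\tilde\sigma^0,\dots,\tilde\sigma^L$ is a path in the hierarchy. Put $\Theta_\ell=\sum_t\tau_{\sigma^\ell}(v(t))$. Then $\mathbb E[\Theta_\ell]\le\kappa W2^{-\ell}$. For $\ell\ge1$ this follows from (2), and for $\ell=0$ from $\tau\le\mathrm{SW}$.

Call round $t$ *bad for $\ell$* if $\tilde\sigma^\ell(v(t))\ne\sigma^\ell(v(t))$. In such a round, some $v_i(t)$ lies in a gap across which $\sigma_i^\ell$ increases. Each buyer has at most $2^{\ell+3}$ such gaps, so at most $n2^{\ell+3}Q$ rounds are bad for $\ell$. Define

$$Z_\ell=\Theta_\ell+k+Rn2^{\ell+3}Q,\qquad\text{so that}\qquad\mathbb E[Z_\ell]\le\kappa W2^{-\ell}+O(2^\ell B).$$

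We claim that

$$S_{\tilde\sigma^\ell}\le Z_\ell\qquad\text{and}\qquad G_M\le G_{\tilde\sigma^\ell}+Z_\ell. \tag{4}$$

In both inequalities a bad round contributes at most $R$, so consider any other round. The auctions at the descendants of $\tilde\sigma^\ell$ respect $\tilde\sigma^\ell$. By Lemma 5(1), applied to this grid ladder, the round adds at most $\tau_{\tilde\sigma^\ell}$ to the slack. By Lemma 5(2), this is at most $\tau_{\sigma^\ell}+k/T$. That proves the first inequality. The second is Lemma 5(1) applied to $\sigma^\ell$ and $M$.

Combine Theorem 1 with (3), (4) and Jensen's inequality. For every $\ell\le L$,

$$\mathbb E[\mathrm{regret}_M]\le\mathbb E[Z_\ell]+O\Big(\sum_{j\le\ell}\big(\sqrt{2^jB\,\mathbb E[Z_j]}+2^jB\big)\Big)
\le\frac{\kappa W}{2^\ell}+O\big((\ell+1)\sqrt{\kappa BW}+2^\ell B\big).$$

Take the least $\ell\ge0$ with $4^\ell\ge\kappa W/B$. If $\ell\le L$, the claim follows. Otherwise $\sqrt{\kappa BW}>BT=\Omega(RT)$, and the claim is trivial. ∎

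The proof also applies to a random grid of at most $K$ points drawn before the first round.

### 3.5 Arbitrary values: proof of Theorem 3

We use an elementary fact. Given a measure of mass at most $\Lambda$ on an open half-line, removing at most $J-1$ quantiles leaves open intervals of mass at most $\Lambda/J$ each.

**Lemma 8.** *For every Myerson-type auction and every $J\ge1$, there is a set $C$ of at most $J$ cuts such that $\tau_C(v)\le\frac{n\ln h}{J}\,\mathrm{SW}(v)$ for all $v$.*

**Proof.** Define a measure on $(0,\infty)$ by

$$\mu(E)=\sum_i\int_1^h\mathbf 1\{|\phi_i(z)|\in E\}\,\frac{dz}{z}.$$

Its mass is at most $n\ln h$. Choose cuts so that each remaining open interval has mass at most $n\ln h/J$.

The score $\phi_i$ maps the tied interval $I_i$ into one level set of $a_C$. If that level set is a point, then $|I_i|=0$, because $\phi_i$ is strictly increasing. Otherwise, since $I_i\subseteq[1,v_i]$,

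$$|I_i|\le v_i\int_{I_i}\frac{dz}z\le v_i\,\frac{n\ln h}J.$$

Sum this over the members of a feasible set. ∎

Theorem 3 is now Proposition 7 with $\kappa=\max\{1,n\ln h\}$.

### 3.6 Hidden states: proof of Theorem 4

**Lemma 9.** *Consider one item and independent values. For every Myerson-type auction, every $J\ge1$ and every $\Lambda\ge1$, there is a set $C$ of at most $J$ cuts with*

$$\mathbb E[\tau_C(v)]\le\frac{2\Lambda^2}{J}\,\mathbb E[\mathrm{SW}(v)]+nh\,e^{1-\Lambda}.$$

**Proof.** Let $\nu(E)=\sum_j\Pr[\phi_j(v_j)\in E]$, and let $r_0$ be the least $r\ge0$ with $\nu((r,\infty))\le\Lambda$. Place a cut at $r_0$ if $r_0>0$. Place at most $J-1$ further cuts so that each remaining open interval above $r_0$ has $\nu$-mass at most $\Lambda/J$.

Buyer $i$'s critical level is $a_C(r_i)$, where $r_i=\max\{0,\max_{j\ne i}\phi_j(v_j)\}$. Since $r_i$ is independent of $v_i$,

$$\mathbb E[\tau_C(v)]\le\sum_i\int_1^h\Pr[v_i\ge z]\cdot\Pr\big[a_C(r_i)=a_C(\phi_i(z))\big]\,dz. \tag{5}$$

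Ignore the finitely many $z$ with $\phi_i(z)\in C\cup\{0\}$. We bound the second probability in three cases.

- If $\phi_i(z)<0$, it is zero.
- If $0<\phi_i(z)<r_0$, all the other scores must be below $r_0$. Minimality of $r_0$ gives $\nu([r_0,\infty))\ge\Lambda$. By independence, the probability is at most $e^{1-\Lambda}$.
- If $\phi_i(z)>r_0$, some other score must lie in the same open interval as $\phi_i(z)$. The probability is at most $\Lambda/J$.

The second case contributes at most $nhe^{1-\Lambda}$ to (5). For the third, put

$$p(z)=\sum_{i:\,\phi_i(z)>r_0}\Pr[v_i\ge z]\le\nu((r_0,\infty))\le\Lambda.$$

By independence and concavity,

$$\Pr[\max_iv_i\ge z]\ge1-e^{-p(z)}\ge\frac{p(z)}{2\Lambda}.$$

So the third case contributes at most $\frac\Lambda J\int_1^hp(z)\,dz\le\frac{2\Lambda^2}J\mathbb E[\max_iv_i]$. ∎

**Proof of Theorem 4.** Take $\Lambda=1+\ln(nhT)$. Since $\mathrm{SW}\ge1$, the bound of Lemma 9 is at most $4\Lambda^2\mathbb E[\mathrm{SW}]/J$ whenever $J\le2T$.

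If $J\ge m$, apply the lemma with $\lfloor J/m\rfloor$ cuts to each of the $m$ product distributions, and let $C$ be the union. By (2), every mixture of them satisfies

$$\mathbb E[\tau_C]\le\frac{8m\Lambda^2}J\,\mathbb E[\mathrm{SW}].$$

If $J<m$, the same inequality holds for $C=\emptyset$, because $\tau_C\le\mathrm{SW}$. Apply Proposition 7 with $\kappa=8m\Lambda^2$. ∎

## 4 Applications to Convergence Rates and Sample Complexity

### 4.1 Purely multiplicative bounds

Consider one item, and let $\mathrm{OPT}=\sup_M\mathbb E[G_M]$, where $M$ ranges over Myerson-type auctions. For a fixed sequence this is the optimum in hindsight. The convergence rate is the horizon beyond which $\mathbb E[G_{\rm ALG}]\ge(1-\epsilon)\mathrm{OPT}$.

The $\delta$-guarded benchmark of Bubeck et al. is defined as follows. Let $\bar V$ be the largest number that the highest value reaches in at least $\delta T$ rounds. Then $\mathrm{OPT}(\delta)$ is the optimum after all values are capped at $\bar V$.

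**Theorem 10.** *For one item and values in $[1,h]$:*

1. *With $b$-bit values, the convergence rate is $\tilde O(n^2bh/\epsilon^2)$. With $m$ hidden states it is $\tilde O(n\min\{m,n\}bh/\epsilon^2)$.*
2. *With $b$-bit values, the convergence rate against $\mathrm{OPT}(\delta)$ is $\tilde O(n^2b/(\epsilon^2\delta))$.*
3. *For every distribution on $[1,h]^n$, $\tilde O(n^2h/\epsilon^2)$ samples suffice to learn an auction whose expected revenue is at least a $1-\epsilon$ fraction of the best Myerson-type revenue. For a mixture of $m$ product distributions, $\tilde O(n\min\{m,n\}h/\epsilon^2)$ samples suffice.*

In part 3 the expectation includes the samples, and no assumption on precision is needed. The case $m=1$ gives the rate of Guo et al. (2019) without using revenue monotonicity.

### 4.2 Proof of Theorem 10

*Part 1.* Let $N(p)$ be the expected number of rounds whose highest value is at least $p$. A second-price auction with reserve $p$ is Myerson-type and earns at least $pN(p)$. Hence

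$$\mathrm{OPT}\ge T\qquad\text{and}\qquad W=T+\int_1^hN(p)\,dp\le(1+\ln h)\,\mathrm{OPT}.$$

Theorem 3 therefore bounds the regret by $\tilde O(n\sqrt{bh\,\mathrm{OPT}}+nbh)$. This is at most $\epsilon\,\mathrm{OPT}$ beyond the stated horizon. Theorem 4 replaces the first factor $n$ by $\sqrt{nm}$.

*Part 2.* We use Theorem 1 of Bubeck et al. (2017). For experts with rewards in $[0,c_j]$ and a prior $\pi$, it gives an algorithm whose expected reward is at least

$$(1-\epsilon)G_j-O\Big(\frac{c_j}\epsilon\log\frac1{\epsilon\pi_j}\Big)\qquad\text{for every }j.$$

For each possible value $c$, run a copy of our algorithm on bids capped at $c$, with $h$ replaced by $c$. Its auctions are truthful, and its expected reward in each round is an observable number in $[0,c]$. Combine the copies using the uniform prior.

As in part 1, the copy with $c=\bar V$ has regret $\tilde O(n\sqrt{b\bar V\,\mathrm{OPT}(\delta)}+nb\bar V)$ against $\mathrm{OPT}(\delta)$. Combining loses an $\epsilon$ fraction of its reward and a further $\tilde O(b\bar V/\epsilon)$. The auction with reserve $\bar V$ shows that $\bar V\le\mathrm{OPT}(\delta)/(\delta T)$. Substitute this and rescale $\epsilon$.

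*Part 3.* Draw $2T$ samples. Put every value in the first $T$ samples into the grid, so that $K=O((n+h)T)$. Run the algorithm on the other $T$ samples, and output its auction from a uniformly random round. The expected revenue of the output is $\mathbb E[G_{\rm ALG}]/T$.

To bound $Q$, sort one buyer's $2T$ values, breaking ties at random. If $q$ of them lie in one gap, then some $q$ consecutive values all come from the second half of the samples. By exchangeability and a union bound,

$$\Pr[Q\ge q]\le2nT\,2^{-q}.$$

So $\mathbb E[Q]=O(\log(2nT))$ and $B=\tilde O(nh)$. Conclude as in part 1. ∎

### 4.3 Matroids and two-sided markets

Now let private values lie in $[0,1]$. In a *two-sided market*, an intermediary buys one unit from each of some sellers and resells to equally many unit-demand buyers, using threshold payments on both sides. Her reward is her profit. Complementing the sellers' coordinates turns the feasible sets into the bases of a uniform matroid, so this environment is pairwise.

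**Theorem 11.** *Consider revenue in a pairwise environment, or profit in a two-sided market, with $n$ agents and values in $[0,1]$. The following expected regret against Myerson-type auctions is achievable:*

1. *$\tilde O(nk\sqrt{bT})$ on every sequence of $b$-bit values;*
2. *$\tilde O(nk\sqrt T)$ against every fixed auction, if the rounds are i.i.d. from any distribution;*
3. *$\tilde O(nk\sqrt T)$ against the best auction in hindsight, if each single value has density at most a known $\rho$ given the earlier rounds. The hidden factor is polylogarithmic in $\rho$.*

**Proof.** Represent a buyer with value $w$ by $v=1+w$, and a seller with cost $w$ by $v=2-w$. Let

$$f(x)=2k-\#\{\text{buyers in }x\}-2\,\#\{\text{sellers in }x\}.$$

Then (1) equals the true reward plus $2k$. Apply Theorem 3 with $h=2$ and $W\le2kT$. This gives part 1, which is trivial when $b>T$.

For part 2, restart after rounds $1,2,4,\dots$, each time putting all earlier values into the grid. The bound on $\mathbb E[Q]$ from Section 4.2 applies in each epoch.

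For part 3, use a uniform grid with spacing at most $1/(\rho nT^3)$. With probability at least $1-1/T$, no agent has two values in one gap. Hence $\mathbb E[Q]\le2$. Apply Theorem 3 to each realized sequence and use Jensen's inequality. ∎

*Remark.* With one buyer and one seller, every monotone trading rule is Myerson-type. Orient the two types so that the trade region $U\subseteq[0,1]^2$ is upward closed, and set

$$\phi_1(z)=z-1+|\{y:(z,y)\in U\}|,\qquad\phi_2(y)=y-1+|\{z:(z,y)\in U\}|.$$

Then $\phi_1+\phi_2\ge0$ on $U$, and $\phi_1+\phi_2\le0$ outside $U$.

## 5 Lower Bounds

The lower bounds allow the algorithm to use any auction that is truthful and individually rational in expectation over the auction's own coins.

### 5.1 Statements

**Theorem 12.** *Consider one item. Let $1\le m\le n/2$, $r\ge1$, $h\ge4$, $0<\beta\le1/2$ and*

$$T\le2^{-22}\,nmrh/\beta^2.$$

*There are a random value sequence and a random Myerson-type auction $M$ such that, for every algorithm,*

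$$\mathbb E[G_{\rm ALG}]\le\Big(2-\frac1h+\frac\beta{64}\Big)T\qquad\text{and}\qquad\mathbb E[G_M]\ge\Big(2-\frac1h+\frac\beta{32}\Big)T.$$

*The values lie in a fixed set of size at most $m2^r+3$. If $r=1$, then given $M$ the rounds are i.i.d. from a mixture of $2m+1$ product distributions.*

Taking $\beta$ to be a large constant multiple of $\epsilon$ gives the lower bounds of Table 1, for small $\epsilon$.

- **Worst-case sequences.** Take $m=\lfloor n/2\rfloor$ and $r=\lfloor b/2\rfloor$. With $h=4$ and a suitable $\beta$, this also gives regret $\Omega(\min\{T,n\sqrt{bT}\})$. Taking $r$ proportional to $T$ gives linear regret for unrestricted real values.
- **Samples.** Take $r=1$. The proof bounds each round separately, so it applies to any auction learned from fewer than $T$ samples.
- **The $\delta$-guarded benchmark, for $\delta\le1/8$.** Take $h=1/(2\delta)$ and the largest allowed $T$. In the construction, each round contains the value $h$ independently with probability $2\delta$. So $\bar V=h$ except with probability $e^{-\delta T/4}=o(\beta)$. Given that exception, $M$ earns $O(T)$ in expectation, so the gap between the two bounds survives.

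**Theorem 13.** *Let $\mathcal F$ be downward closed and not a matroid, and let values lie in $[0,1]$. For every $T$ and every algorithm, there are a distribution on $2T$ value profiles and a Myerson-type auction against which the expected regret over $T$ i.i.d. rounds is at least $T/64$.*

Together with Theorem 11, this proves the matroid characterization.

### 5.2 Proof of Theorem 12

*The sequence.* Call $m$ of the buyers *targets* and the other $d=n-m$ buyers *informants*. Let $q=1/(4d)$ and $\zeta=\beta/128$. Split time into $r$ phases of length at most $\lceil T/r\rceil$. Draw independent uniform signs $\xi_{ijp}$, one for each target $i$, informant $j$ and phase $p$.

The informants' values follow a binary search, as in standard online lower bounds (Ben-David, Pál and Shalev-Shwartz, 2009). Fix disjoint intervals $Y_1<\dots<Y_m$ inside $(1,1+\zeta)$. For each pair $(i,j)$, start with $Y_i$. In phase $p$, let $y_{ijp}$ be the midpoint of the current interval. Keep its lower half if $\xi_{ijp}=+1$, and its upper half otherwise. The midpoint $\theta_{ij}$ of the final interval satisfies

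$$y_{ijp}>\theta_{ij}\ \text{ if }\xi_{ijp}=+1,\qquad y_{ijp}<\theta_{ij}\ \text{ if }\xi_{ijp}=-1.$$

Each round of phase $p$ independently has one of the following states.

| State | Probability | Value of target $i$ | Informant $j$ is present with probability |
|---|---|---|---|
| $(i,\text{high})$ | $1/(mh)$ | $h$ | $q(1+\beta\xi_{ijp})$ |
| $(i,\text{low})$ | $1/(m(h-2))$ | $h/2$ | $q$ |
| idle | the remainder | $1$ | $0$ |

Informants are present independently, and a present informant has value $y_{ijp}$. All other values equal $1$.

*The benchmark.* Give target $i$ the score $z/h-1$ for $z<h/2$, the score $4i+z/h$ for $h/2\le z<h$, and the score $4i+2$ at $z=h$. Give informant $j$ the score $z/h+s_j(z)$. Here the step function $s_j$ starts at $0$ and, for each $i$, rises to $4i-1$ at the start of $Y_i$ and to $4i+1$ at $\theta_{ij}$.

Consider a state with target $i$, and let $\mathcal E$ be the event that some informant with $\xi_{ijp}=+1$ is present. The target faces price $h$ on $\mathcal E$ and price $h/2$ otherwise. Whenever no target buys, an informant wins and pays at least $1$. Given the signs, the expected revenue of the round is therefore at least

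$$2-\frac1h+\frac1{2m}\sum_i\Big(\Pr[\mathcal E\mid i,\text{high}]-\Pr[\mathcal E\mid i,\text{low}]\Big).$$

If $s$ of the $d$ relevant signs are positive, the difference in parentheses is

$$(1-q)^s-(1-q-q\beta)^s\ge sq\beta(1-2q)^d\ge sq\beta/2.$$

Since $\mathbb E[s]=d/2$, its expectation is at least $\beta/16$. This gives the bound on $\mathbb E[G_M]$.

*The algorithm.* Fix a round of phase $p$. Condition on the earlier rounds, the signs of earlier phases, and the auction chosen by the algorithm. For a set $P$ of present informants, let $x_i(P)$ be the probability that target $i$ wins when he bids $h/2$.

In state $(i,\text{low})$, revenue is at most the welfare, which is at most $1+\zeta+(h/2-1)x_i(P)$. In state $(i,\text{high})$, the target could bid $h/2$, so his utility is at least $x_i(P)h/2$. Revenue is then at most $h-x_i(P)h/2$. Averaging over states, the conditional expected revenue is at most

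$$2-\frac1h+\zeta+\frac1{2m}\sum_i\mathrm{TV}_i, \tag{6}$$

where $\mathrm{TV}_i$ is the total variation distance between the conditional laws of $P$ in the two states of target $i$.

The state of each earlier round can be read from its values, and the likelihood factors over the pairs $(i,j)$. So the current signs remain independent under the conditioning. Let $\bar\xi_{ij}$ be their conditional means. In state $(i,\text{high})$, the informants are then present independently with probabilities $q(1+\beta\bar\xi_{ij})$.

Use Pinsker's inequality and the bound $\mathrm{KL}(\mathrm{Ber}(a)\,\|\,\mathrm{Ber}(a'))\le(a-a')^2/(a'(1-a'))$. They give

$$\mathrm{TV}_i\le\beta\Big(q\sum_j\bar\xi_{ij}^{\,2}\Big)^{1/2}.$$

Next, $\mathbb E|\bar\xi_{ij}|$ is the total variation distance between the laws of the observations under $\xi_{ijp}=+1$ and under $\xi_{ijp}=-1$. Only earlier rounds of this phase in state $(i,\text{high})$ are informative. Their expected number is at most $T/(rmh)$, and each contributes at most $11q\beta^2$ to the divergence. Since $q\le1/(2n)$,

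$$\mathbb E[\bar\xi_{ij}^{\,2}]\le\mathbb E|\bar\xi_{ij}|\le\sqrt{\frac{11\beta^2T}{4nmrh}}\le2^{-10}.$$

By Jensen's inequality, $\mathbb E[\mathrm{TV}_i]\le\beta\sqrt{qd\,2^{-10}}=\beta/64$. So the expectation of (6) is at most $2-1/h+\beta/64$. ∎

### 5.3 Proof of Theorem 13

A downward-closed family is a matroid as soon as the exchange axiom holds for all feasible $I,J$ with $|I\setminus J|=1$ and $|J\setminus I|=2$ (Schrijver, 2003, Chapter 39). After renaming buyers, there is therefore a set $S$ disjoint from $\{1,2,3\}$ such that $S\cup\{1\}$ and $S\cup\{2,3\}$ are feasible, while $S\cup\{1,2\}$ and $S\cup\{1,3\}$ are not.

*The distribution.* Let $N=2T$, and draw $w_1,\dots,w_N$ independently and uniformly from $\{1/8,1/4\}$. Each round picks $j\in[N]$ uniformly and sets

$$v_1=w_j,\qquad v_2=\frac j{16N},\qquad v_3=\frac{N-j}{16N}.$$

Buyers in $S$ have value $1$, and all the others have value $0$. The maximum welfare is $|S|+w_j$. A feasible set without buyer 1 has welfare at most $|S|+1/16$.

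*The benchmark.* Choose strictly increasing scores with

$$\phi_1(z)=N+1+z,\qquad\phi_2\Big(\frac j{16N}\Big)=j+w_j,\qquad\phi_3\Big(\frac{N-j}{16N}\Big)=N+1-j.$$

Buyers in $S$ have score $10N$ at value $1$ and negative scores below it. The remaining buyers always have negative scores. Break ties in favor of buyer 1.

The scores of buyers 2 and 3 add up to $N+1+w_j$. Hence buyer 1 wins and pays $w_j$, and each buyer in $S$ wins and pays $1$. This auction collects the maximum welfare in every round.

*The algorithm.* Its expected revenue on any profile is at most the maximum welfare. In each round, $j$ is new with probability at least $1/2$, and then $w_j$ is a fair coin given the past.

In that case, let $x$ be the probability that buyer 1 wins with bid $1/8$. If $w_j=1/8$, revenue is at most $|S|+x/8+1/16$. If $w_j=1/4$, buyer 1 keeps utility at least $x/8$, so revenue is at most $|S|+1/4-x/8$. The average is at most $|S|+5/32$, while the benchmark averages $|S|+6/32$.

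The expected regret is thus at least $T/64$ on average over $w$, and hence for some fixed $w$. ∎

*Remark (running time).* Our algorithm takes exponential time. A learner running in time polynomial in $n$ and $1/\epsilon$ would agnostically learn monotone disjunctions, and hence PAC-learn DNF formulas (Kearns, Schapire and Sellie, 1994).

To see this, encode the features of an example by informant values in $\{0,\epsilon\}$, and its label by a target value $v_1\in\{1/2,1\}$. Read any truthful auction as a classifier that predicts "low" with the probability that a bid of $1/2$ wins. Its revenue is at most $\mathbb E[v_1]+\epsilon$ minus half its error. Conversely, scores as in Section 5.2 turn any monotone disjunction into a Myerson-type auction that earns at least $\mathbb E[v_1]$ minus half its error.

## 6 Conclusion

Myerson's auctions can be learned at the rate $1/\epsilon^2$ without independence, and also online against worst-case values of bounded precision. For one item, correlation costs a factor of $n$ and worst-case arrivals cost a factor equal to the number of bits. Both costs are necessary. The upper bounds rest on one observation: if the allocation depends only on pairwise comparisons of scores, then coarsening the scores and breaking ties by welfare loses little revenue on every profile.

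We have not determined the exact logarithmic factors, or the optimal dependence on the rank $k$ for general matroids.
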